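\documentclass[a4paper,UKenglish]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,enumerate}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\DL}{\mathbf{DL}}
\newcommand{\Pow}{\mathsf{P}}
\newcommand{\Uf}{\mathsf{S}}
\newcommand{\Up}{\mathsf{P}'}
\newcommand{\Pf}{\mathsf{S}'}
\newcommand{\G}{\mathsf{G}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\Ins}{\mathrm{Ins}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inj}{\mathit{in}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ninf}{\overline{\mathbb{N}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
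\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Strong completeness, canonical models and monotone formulas\\ in positive coalgebraic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahlqvist and Kurz associate a positive logic with every boolean coalgebraic logic, and prove that it inherits weak completeness. We prove that it inherits strong completeness, local and global, for every finitary syntax functor and every type of coalgebra. For arbitrary functors, the positive algebras are all representable if and only if the boolean ones are. Canonical models on the poset of prime filters need not be inherited, and we determine exactly when the positive logic has a functorial choice of them. We also prove a Lyndon theorem for all finitary logics: the positive formulas are precisely the monotone boolean formulas. Finally, we axiomatise the positivication of graded modal logic and show that expressivity is not inherited.
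\end{abstract}

\section{Introduction}

When the states of a system are ordered, it is natural to describe them by properties which persist upwards, and hence by a logic without negation. The basic example is Dunn's positive modal logic \cite{Dunn}. Many other modal logics are in use, and one would like to obtain the theory of their negation-free versions from what is already known about them.

Coalgebraic logic makes this a precise question. A boolean logic consists of a syntax functor $L:\BA\to\BA$, a type of systems $T:\Set\to\Set$ and a natural transformation $\delta$ which interprets the former in the latter. From these data Dahlqvist and Kurz \cite{DK} construct the \emph{positivication} $L':\DL\to\DL$ of $L$, and interpret it in coalgebras for the \emph{posetification} $T':\Pos\to\Pos$ of $T$:
\[
\delta: L\Pow\Rightarrow \Pow T\qquad\rightsquigarrow\qquad \delta': L'\Up\Rightarrow\Up T'.
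\]
Here $\Pow$ takes subsets and $\Up$ takes upsets. Their transfer theorem says that if $L$ is strongly finitary and $\delta$ is injective, then $\delta'$ is injective, so that the positive logic is weakly complete. They leave three questions open. They expect strong completeness to transfer for a large class of functors, they expect expressivity not to transfer, and they ask for the positivication of graded modal logic. We answer all three.

Our first main result, in Section~\ref{sec:complete}, is that the large class contains every finitary $L$, with no condition on $T$ or $\delta$ (Theorem~\ref{thm:transfer}). When strong completeness is expressed as representability of algebras, even finitarity can be dropped, and the transfer goes both ways (Theorem~\ref{thm:rep}). The proofs are short because they do not try to build a model on the \emph{poset} of prime filters, which is the usual route to strong completeness. Section~\ref{sec:canonical} shows that this route is in general closed, even for a normal modal logic interpreted in $X\times X$-coalgebras. Our second main result identifies the obstruction for functorial canonical models: the positive logic has them if and only if the boolean logic has them and $L$ satisfies a condition which we call tameness (Theorem~\ref{thm:canonical}).

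Completeness shows that the positive logic proves enough. Our third main result, in Section~\ref{sec:lyndon}, shows that it says enough: for every finitary $L$ it contains exactly the monotone formulas of the boolean logic, of any modal depth (Theorem~\ref{thm:lyndon}). The same statement is false for the language of all monotone predicate liftings. Graded modal logic and expressivity are treated in Sections~\ref{sec:graded} and~\ref{sec:express}.

\textbf{Related work.} Balan, Kurz and Velebil \cite{BKV} extend Dunn's theorem to the logic of all predicate liftings of a functor which preserves weak pullbacks. The construction of models from a section of the transpose of $\delta$ is due to Kupke, Kurz and Pattinson \cite{KKP} and Kurz and Rosick\'y \cite{KR}; see also \cite{SP}. Dahlqvist and Pym \cite{DP} use it to prove strong completeness of particular positive logics, and de Groot \cite{deGroot} treats positive monotone modal logic by duality. The description of Dunn's algebras as subreducts of modal algebras, for which see \cite[Theorem 3.12]{Prenosil}, is the model for Proposition~\ref{prop:embed}. Enqvist and Venema \cite{EV} prove a Lyndon theorem for coalgebraic logics with a disjunctive basis, including graded modal logic. Their theorem also covers fixpoints, which ours does not. Dvorkin \cite{Dvorkin} studies the Lyndon property for axiomatic extensions of monotone modal logic, and shows that it fails between K4.3 and S4.3. Sufficient conditions for the expressivity of positive logics are given in \cite{KKV}.

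\section{Tools and notation}\label{sec:tools}

We recall what we need from \cite[Sections 3--5]{DK}, in a form which requires no enriched category theory.

\subsection{Lattices and posets}

All lattices are bounded and distributive, and homomorphisms are ordered pointwise. We regard $\BA$ as a full subcategory of $\DL$, and sets as discrete posets. For a poset $X$ we write $|X|$ for its underlying set, $X^\two$ for the set of pairs $x\le y$, with projections $\pi_0,\pi_1$, and $j_X:\Up X\to\Pow|X|$ for the inclusion. Prime filters of $A$ are identified with homomorphisms to the two-element lattice $\two$. They form a poset $\Pf A$, and $\eta_A:A\to\Up\Pf A$ is the Stone embedding. For a boolean algebra we write $\Uf B$ in place of $\Pf B$.

By the prime filter theorem $\two$, and hence every $\Pow X$, is injective in $\DL$: homomorphisms into it extend along embeddings. By Priestley duality, $f$ is injective iff $\Pf f$ is surjective, and $f$ is surjective iff $\Pf f$ reflects the order.

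Let $\G A\supseteq A$ be the free boolean algebra over $A$, and let $\inj_0\le \inj_1:A\to\two\bullet A$ be the universal ordered pair of homomorphisms out of $A$. If $X=\Pf A$, then
\[
\Uf\G A=|X|,\qquad \Uf\G(\two\bullet A)=X^\two,\qquad \Uf\G\,\inj_i=\pi_i .
\]
Both $\G$ and $\two\bullet-$ preserve directed colimits, and $\G$ preserves injections. A pair $f,g:B\to C$ in $\BA$ is \emph{coreflexive} if $rf=rg=\id$ for some homomorphism $r$. Its \emph{inserter} is the lattice $\Ins(f,g)=\{b\in B\mid fb\le gb\}$. The pair $\G\,\inj_0,\G\,\inj_1$ is coreflexive and its inserter is $A$.

\subsection{The functors $T'$ and $L'$}

Let $\preceq$ be the preorder on $T|X|$ generated by the pairs $(T\pi_0(w),T\pi_1(w))$ with $w\in T(X^\two)$. Then $T'X$ is the associated poset. The quotient map $e_X:T|X|\to T'X$ is natural, and $T'X=TX$ for discrete $X$. On the syntax side,
\[
L'A=\Ins(L\G\,\inj_0,L\G\,\inj_1)\subseteq L\G A ,
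\]
and $L'f$ is the restriction of $L\G f$. The functor $L'$ is locally monotone and agrees with $L$ on $\BA$. Thus $L$-algebras are the same as $L'$-algebras with boolean carrier.

If $L$ is finitary, then so is $L'$. In this case $L$ preserves injections, because an injection of boolean algebras is a directed colimit of split injections between finite ones. Hence $L'$ preserves injections too.

The semantics $\delta'$ is determined by the equation
\begin{equation}\label{eq:delta}
e_X^{-1}\big(\delta'_X(\phi)\big)=\delta_{|X|}\big(L'j_X(\phi)\big)\qquad(\phi\in L'\Up X).
\end{equation}
Its \emph{transpose} $\hat\delta'_A:T'\Pf A\to\Pf L'A$ sends $t$ to the prime filter $\{\phi\mid t\in\delta'(L'\eta_A(\phi))\}$, and $\hat\delta_B:T\Uf B\to\Uf LB$ is defined in the same way. Both are natural. Let $q_A:\Uf L\G A\to\Pf L'A$ be the restriction map, which is surjective. Then (\ref{eq:delta}) gives
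\begin{equation}\label{eq:square}
\hat\delta'_A\circ e_{\Pf A}=q_A\circ\hat\delta_{\G A}.
\end{equation}
The \emph{complex algebra} of a $T'$-coalgebra $(X,\gamma)$ is $\Up X$ with structure $\gamma^{-1}\circ\delta'_X$, and similarly for $T$-coalgebras. An algebra is \emph{representable} if it embeds in a complex algebra.

If $T$ preserves finite sets, let $L_T$ be the finitary functor with $L_TB=\Pow T\Uf B$ for finite $B$, with its evident semantics. This is the logic of all finitary predicate liftings \cite{KR}. Directly from the definitions, $L_T'\Up X=\Up T'X$ for every finite poset $X$.

\subsection{Formulas}

Suppose that $L$ is finitary and let $A$ be a lattice, usually the free lattice on a set of variables. The \emph{positive formulas} form the free $L'$-algebra $(\lang'(A),\alpha)$ on $A$, with insertion of generators $\iota$. The \emph{boolean formulas} form the free $L$-algebra $(\lang(A),\beta)$ on $\G A$. We use the standard construction of free algebras \cite{Adamek}: $\lang'(A)$ is the colimit of the chain with stages $K'_0=A$ and $K'_{n+1}=A+L'K'_n$, and $[\iota,\alpha]:A+L'\lang'(A)\to\lang'(A)$ is an isomorphism. The same holds for $L$.

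A \emph{valuation} in an algebra $C$ is a lattice homomorphism $v:A\to C$. It extends to an interpretation $\sem{-}_v$ of formulas. The \emph{translation} $\tau:\lang'(A)\to\lang(A)$ is the $L'$-algebra morphism extending $A\subseteq\G A$. In every $L$-algebra we have $\sem{\tau\phi}_v=\sem{\phi}_v$.

\section{Strong completeness}\label{sec:complete}

\subsection{Removing the order}

We begin with two facts, one about algebras and one about coalgebras.

\begin{proposition}\label{prop:embed}
If $L$ preserves injections, and in particular if $L$ is finitary, then every $L'$-algebra embeds in an $L$-algebra.
\end{proposition}
\begin{proof}
Let $(C,\alpha)$ be an $L'$-algebra, and let $i$ be the Stone embedding of $C$ in $B=\Pow|\Pf C|$. Then $L'i:L'C\to LB$ is injective. Since $B$ is an injective lattice, there is a lattice homomorphism $\beta:LB\to B$ with $\beta\circ L'i=i\circ\alpha$. A lattice homomorphism between boolean algebras is boolean.
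\end{proof}

\begin{proposition}\label{prop:flatten}
For every $T'$-coalgebra $(X,\gamma)$ there is a $T$-coalgebra $(|X|,\gamma_0)$ such that $j_X$ is an embedding of complex algebras.
\end{proposition}
\begin{proof}
Choose $\gamma_0$ with $e_X\circ\gamma_0=\gamma$. By (\ref{eq:delta}), $\gamma^{-1}(\delta'_X\phi)=\gamma_0^{-1}(\delta_{|X|}(L'j_X\phi))$.
\end{proof}

\subsection{Transfer of completeness}

A \emph{theory} $(\Sigma,\Gamma,\Delta)$ consists of a set $\Sigma$ of inequations between formulas and two sets $\Gamma,\Delta$ of formulas. It is \emph{consistent} if there are an algebra $C$, a valuation $v$ in $C$ satisfying $\Sigma$, and a prime filter of $C$ which contains $\sem{\Gamma}_v$ and is disjoint from $\sem{\Delta}_v$. For a functor presented by operations and axioms this is the usual notion: no inequation $\bigwedge\Gamma_0\le\bigvee\Delta_0$, with $\Gamma_0\subseteq\Gamma$ and $\Delta_0\subseteq\Delta$ finite, is derivable from the assumptions $\Sigma$. The theory is \emph{satisfiable} in a coalgebra if $C$ can be taken to be its complex algebra and the filter to consist of the predicates true at one state.

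A logic is \emph{globally strongly complete} over $A$ if every consistent theory is satisfiable. It is \emph{locally strongly complete} if this holds whenever $\Sigma=\emptyset$, and \emph{weakly complete} if it holds whenever in addition $\Gamma$ and $\Delta$ are finite.

\begin{theorem}\label{thm:transfer}
Let $L$ be finitary, and let $T$, $\delta$ and $A$ be arbitrary.
\begin{enumerate}[(i)]
\item The translation $\tau:\lang'(A)\to\lang(A)$ is injective.
\item A positive theory is consistent iff its translation is.
\item A positive theory is satisfiable in some $T'$-coalgebra with underlying set $Y$ iff its translation is satisfiable in some $T$-coalgebra on $Y$.
\end{enumerate}
Hence each of global strong completeness, local strong completeness and weak completeness over $A$ passes from $(L,\delta)$ to $(L',\delta')$. So does the finite model property, with the same bounds on the size of models.
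\end{theorem}
\begin{proof}
(i) Embed $\lang'(A)$ in an $L$-algebra by Proposition~\ref{prop:embed}. By freeness this embedding factors through $\tau$.

(ii) An $L$-algebra witnessing the consistency of the translation is an $L'$-algebra witnessing that of the theory. Conversely, embed a witnessing $L'$-algebra in an $L$-algebra, and extend the prime filter along the embedding.

(iii) A $T$-coalgebra is a discrete $T'$-coalgebra with the same complex algebra. The converse is Proposition~\ref{prop:flatten}.
\end{proof}

Formulas need not be available for an arbitrary functor, but strong completeness still makes sense as a representation theorem. In this form it is both preserved and reflected.

\begin{theorem}\label{thm:rep}
For arbitrary $L$, $T$ and $\delta$ the following are equivalent.
\begin{enumerate}[(i)]
\item Every $L$-algebra is representable.
\item $\hat\delta_B$ is surjective for every non-trivial boolean algebra $B$.
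\item $\hat\delta'_A$ is surjective for every non-trivial lattice $A$.
\item Every $L'$-algebra is representable.
\end{enumerate}
If they hold and $L$ is finitary, then both logics are globally strongly complete over every lattice.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Given $u\in\Uf LB$, equip $B$ with the structure $LB\xrightarrow{u}\two\to B$, and let $f$ embed it in the complex algebra of $(X,\gamma)$. Since $B$ is non-trivial there is some $x\in X$. As $f$ is an algebra morphism, $\gamma(x)\in\delta_X(Lf(\phi))$ iff $u(\phi)=1$. Write $f=\Pow g\circ\eta_B$ with $g:X\to\Uf B$. Naturality of $\delta$ gives $\hat\delta_B(Tg(\gamma(x)))=u$.

(ii)$\Rightarrow$(iii). This follows from (\ref{eq:square}), as $q_A$ is surjective.

(iii)$\Rightarrow$(iv). Let $(A,\alpha)$ be an $L'$-algebra and $X=|\Pf A|$. If $X$ is non-empty, then $q_A\circ\hat\delta_{\G A}$ is surjective by (\ref{eq:square}). So in all cases we can choose $\gamma:X\to TX$ with $q_A\hat\delta_{\G A}(\gamma(x))=x\circ\alpha$ for each $x$. This equation says that the Stone embedding $A\to\Pow X$ is a morphism into the complex algebra of the discrete coalgebra $(X,\gamma)$.

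(iv)$\Rightarrow$(i). Represent the $L$-algebra as an $L'$-algebra and apply Proposition~\ref{prop:flatten}.

For the last claim, observe that every prime filter of $A$ is a state of the coalgebra constructed in (iii)$\Rightarrow$(iv).
\end{proof}

\section{Canonical models}\label{sec:canonical}

The model just constructed consists of the prime filters, but ignores the inclusions between them. We now ask when these can be kept.

A \emph{canonical model} of an $L'$-algebra $(A,\alpha)$ is a monotone map $\gamma:\Pf A\to T'\Pf A$ such that $\eta_A$ is a morphism into the complex algebra, or equivalently $\hat\delta'_A\circ\gamma=\Pf\alpha$. The logic has \emph{functorial canonical models} if one can be chosen for each algebra in such a way that $\Pf f$ is a coalgebra morphism for every algebra morphism $f$. The same definitions apply to the boolean logic. The proof of Theorem~\ref{thm:rep} shows that every $L$-algebra has a canonical model when the conditions of that theorem hold.

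\subsection{Tame functors}

For a lattice $A$, let $R_A$ be the reflexive relation on $\Uf L\G A$ consisting of the pairs
\[
(w\circ L\G\,\inj_0,\ w\circ L\G\,\inj_1),\qquad w\in\Uf L\G(\two\bullet A).
\]
We call $w$ a \emph{witness} of the pair. By the definition of $L'A$, if $u\,R_A\,v$ then $q_Au\le q_Av$.

\begin{definition}
The functor $L$ is \emph{tame} if, for every lattice $A$, whenever $q_Au\le q_Av$ there is a finite $R_A$-path from $u$ to $v$.
\end{definition}

Tameness depends on $L$ alone. The next lemma reduces functorial canonical models to one-step data.

\begin{lemma}\label{lem:onestep}
The positive logic has functorial canonical models iff there is a natural family of monotone maps $h'_A:\Pf A\times\Pf L'A\to T'\Pf A$ with $\hat\delta'_A(h'_A(x,u))=u$. The same holds for the boolean logic, with maps $h_B:\Uf B\times\Uf LB\to T\Uf B$.
\end{lemma}
\begin{proof}
Given $h'$, put $\gamma(x)=h'_A(x,x\circ\alpha)$. Naturality of $h'$ makes this choice functorial.

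Conversely, for $u\in\Pf L'A$ let $A_u$ be the algebra $L'A\xrightarrow{u}\two\to A$, and let $h'_A(-,u)$ be its chosen canonical model. This is monotone in $x$ and satisfies the equation. It is natural because each homomorphism $f:C\to A$ is an algebra morphism $C_{u\circ L'f}\to A_u$. In the boolean case this completes the proof.

It remains to prove monotonicity in $u$. Let $u\le v$. Consider the lattice $E=\{(a_0,a_1)\in A\times A\mid a_0\le a_1\}$, with projections $p_0\le p_1$ and diagonal $d:A\to E$. Since $L'$ is locally monotone, $\phi\mapsto(u(L'p_0\phi),v(L'p_1\phi))$ is an algebra structure on $E$. The projections are algebra morphisms $p_0:E\to A_u$ and $p_1:E\to A_v$. If $\gamma$ is the chosen canonical model of $E$, then
\[
T'\Pf p_0\,(h'_A(x,u))=\gamma(x\circ p_0)\le\gamma(x\circ p_1)=T'\Pf p_1\,(h'_A(x,v)).
\]
Applying $T'\Pf d$ and using $p_id=\id$ gives $h'_A(x,u)\le h'_A(x,v)$.
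\end{proof}

\begin{theorem}\label{thm:canonical}
For arbitrary $L$, $T$ and $\delta$, the logic $(L',\delta')$ has functorial canonical models if and only if $(L,\delta)$ has functorial canonical models and $L$ is tame.
\end{theorem}
\begin{proof}
Write $X=\Pf A$. In both directions the families of Lemma~\ref{lem:onestep} are related by
\begin{equation}\label{eq:h}
h'_A(x,q_Au)=e_X(h_{\G A}(x,u)).
\end{equation}

Suppose that $h'$ is given, and let $h$ be its restriction to boolean algebras. Then (\ref{eq:h}) is naturality of $h'$ along $A\subseteq\G A$. Let $q_Au\le q_Av$. If $A$ is trivial, it is boolean and $u=v$. Otherwise pick $x\in X$. By (\ref{eq:h}) we have $h_{\G A}(x,u)\preceq h_{\G A}(x,v)$, so these elements are joined by a finite path of steps $(T\pi_0(w),T\pi_1(w))$. By naturality, $\hat\delta_{\G A}$ sends each step to an $R_A$-step with witness $\hat\delta_{\G(\two\bullet A)}(w)$. It sends the endpoints to $u$ and $v$. Hence $L$ is tame.

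Conversely, suppose that $h$ is given and $L$ is tame. Let $x\le y$ in $X$, and let $w$ witness $u\,R_A\,v$. By naturality of $h$, the element $h_{\G(\two\bullet A)}((x,y),w)$ of $T(X^\two)$ has projections $h_{\G A}(x,u)$ and $h_{\G A}(y,v)$. Tameness and the reflexivity of $R_A$ now give
\[
x\le y\ \text{ and }\ q_Au\le q_Av\quad\Longrightarrow\quad h_{\G A}(x,u)\preceq h_{\G A}(y,v).
\]
So (\ref{eq:h}) defines a monotone map $h'_A$. It is natural because $h$, $e$ and $q$ are and $q_A$ is surjective. Finally $\hat\delta'_A(h'_A(x,q_Au))=q_Au$ by (\ref{eq:square}).
\end{proof}

In practice tameness can be established on finite lattices.

\begin{proposition}\label{prop:tame}
Let $L$ be finitary. Suppose there is an $n$ such that, for all finite $A$, if $q_Au\le q_Av$ then there is an $R_A$-path of length $n$ from $u$ to $v$. Then $L$ is tame. In particular, $L_T$ is tame if $T$ preserves finite sets and weakly preserves pullbacks of pairs of surjections.
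\end{proposition}
\begin{proof}
Write an arbitrary $A$ as the directed union of its finite sublattices $A_i$, and let $q_Au\le q_Av$. The restrictions $u_i,v_i$ to $L\G A_i$ satisfy the corresponding inequality. So the $n$-tuples of witnesses of paths from $u_i$ to $v_i$ form a non-empty closed subset of the Stone space $(\Uf L\G(\two\bullet A_i))^n$. These subsets form a cofiltered diagram, whose limit is non-empty by compactness. Since $L\G(\two\bullet-)$ is finitary, a point of the limit witnesses a path from $u$ to $v$.

For $L_T$ and $A=\Up X$ finite, $q_A$ is $e_X$ and $R_A$ is the relation generating $\preceq$. The pullback of the surjections $\pi_1,\pi_0$ is the set of chains $x\le y\le z$. Two consecutive witnesses therefore lift to this set, and forgetting $y$ yields a single witness. Thus $n=1$ works.
\end{proof}

\subsection{Two logics without canonical models}

Neither condition of Theorem~\ref{thm:canonical} can be omitted, even if one asks only for a canonical model of a free algebra. We need two lemmas.

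\begin{lemma}\label{lem:section}
Let $L$ be finitary and let $A$ and $L'A$ be non-trivial. If $\lang'(A)$ has a canonical model, then $\hat\delta'_A$ has a monotone section.
\end{lemma}
\begin{proof}
A prime filter of $L'A$ gives an algebra structure on $A$, and hence a retraction $r:\lang'(A)\to A$ of $\iota$. A prime filter of $A$ gives a homomorphism $A\to L'A$. Together with $L'r$, it induces $\rho:\lang'(A)\cong A+L'\lang'(A)\to L'A$, and $\rho\circ\alpha\circ L'\iota=\id$. If $\gamma$ is a canonical model, then $s=T'\Pf\iota\circ\gamma\circ\Pf\rho$ satisfies $\hat\delta'_A\circ s=\Pf L'\iota\circ\Pf\alpha\circ\Pf\rho=\id$.
\end{proof}

\begin{lemma}\label{lem:bij}
If $T$ is a quotient of $(-)^k$, then the transpose $\hat\delta$ for $L_T$ is bijective.
\end{lemma}
\begin{proof}
Write $\Uf B$ as the limit of its finite quotients $X_i$. Then $\hat\delta_B$ is the comparison map $T\Uf B\to\lim TX_i$. It is injective because any two elements come from $TZ$ for some finite non-empty $Z\subseteq\Uf B$, and $Z\to X_i$ is a split injection for some $i$. It is surjective because the fibres of $X_i^k\to TX_i$ over a compatible family form a cofiltered diagram of non-empty finite sets.
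\end{proof}

\begin{proposition}\label{prop:pairs}
There is a tame normal modal logic, interpreted in coalgebras for $TX=X\times X$, such that every $L$-algebra has a canonical model but the free $L'$-algebra on two variables has none.
\end{proposition}
\begin{proof}
Let $QX$ be the set of unordered pairs $\{x,y\}$, with $x=y$ allowed, and let $L=L_Q$. This is the normal modal logic of frames in which every state has one or two successors. It is tame because $Q$ weakly preserves pullbacks. Interpret it in $T$-coalgebras through the quotient $T\to Q$. By Lemma~\ref{lem:bij}, $\hat\delta$ is surjective, so every $L$-algebra has a canonical model.

The free lattice $A$ on two variables is $\Up X$, where $X=\{\bot<a,b<\top\}$, and $\hat\delta'_A$ is the quotient map $X\times X\to Q'X$. Two pairs in $Q'X$ are equivalent only if they are equal \cite[Section 3.2]{DK}. Suppose that $s$ is a monotone section. By symmetry we may assume $s\{\bot,\top\}=(\bot,\top)$. The pairs $\{\bot,a\}$ and $\{\bot,b\}$ lie below $\{\bot,\top\}$, so $s$ sends them to $(\bot,a)$ and $(\bot,b)$. Both also lie below $\{a,b\}$. The second coordinate of $s\{a,b\}$ is therefore above both $a$ and $b$, which is impossible. Apply Lemma~\ref{lem:section}.
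\end{proof}

\begin{proposition}\label{prop:maltsev}
There is a finitary boolean logic with bijective $\hat\delta$, and hence with functorial canonical models, such that some free $L'$-algebra $\lang'(A)$ has no canonical model.
\end{proposition}
\begin{proof}
Let $TX$ be the quotient of $X^3$ by the Maltsev identities $[x,y,y]=[x,x,x]=[y,y,x]$, and abbreviate $[x,x,x]$ to $x$. A triple with $x\ne y\ne z$ is alone in its class. Take $L=L_T$, so that $\hat\delta$ is bijective by Lemma~\ref{lem:bij}.

For $k\ge1$ let $X_k$ be the zigzag $x_0<x_1>x_2<\dots<x_{2k+1}$. Map $X_{k+1}$ onto $X_k$ by sending the two new points to $x_{2k+1}$. Let $A$ be the colimit of the lattices $\Up X_k$. Then $X=\Pf A$ is an infinite zigzag together with a point $\infty$ comparable to no other, and $\hat\delta'_A$ is the comparison map $T'X\to\lim T'X_k$. Put
\[
u=[x_0,x_2,x_0],\qquad v=[\infty,x_1,x_3],
\]
and let $u_k,v_k$ be their images in $T|X_k|$.

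If $x\le y$, then $x\preceq y=[y,x,x]\preceq[y,y,x]=x$. So all points of the connected poset $X_k$ become equivalent, and
\[
u_k\preceq[x_1,x_1,x_0]=x_0\preceq x_{2k+1}=[x_{2k+1},x_2,x_2]\preceq v_k .
\]
Hence $\hat\delta'_A(e_Xu)\le\hat\delta'_A(e_Xv)$.

The element $u_k$ has a unique representing triple, whose entries are minimal in $X_k$. So $T\pi_1(w)=u_k$ implies $T\pi_0(w)=u_k$, and no other element is $\preceq u_k$. Dually no other element is $\succeq v_k$. Since an element of $T|X|$ is determined by its images in the sets $T|X_k|$, any section of $\hat\delta'_A$ sends $\hat\delta'_A(e_Xu)$ to $e_Xu$ and $\hat\delta'_A(e_Xv)$ to $e_Xv$.

But $e_Xu\not\le e_Xv$. Indeed, the characteristic function of $\{\infty\}$ is a monotone map from $X$ to the discrete poset $\{0,1\}$, and it sends $u$ and $v$ to the distinct elements $0$ and $1$ of the discrete poset $T'\{0,1\}$. So no section is monotone, and Lemma~\ref{lem:section} applies.
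\end{proof}

Both positive logics are nevertheless globally strongly complete, by Theorem~\ref{thm:rep}.

\section{Monotone formulas}\label{sec:lyndon}

Throughout this section $L$ is finitary. A boolean formula $\phi\in\lang(A)$ is \emph{monotone} if $\sem{\phi}_v\le\sem{\phi}_w$ for all valuations $v\le w$ in all $L$-algebras. The definition of $L'$ selects the monotone formulas of a single modal layer. A deeper formula, however, may be monotone while its subformulas are not.

\subsection{The Lyndon theorem}

The key point is that $L'$ computes the inserter of \emph{every} coreflexive pair, and not only of the pairs used to define it. The proof adapts the familiar fact that the lifting of a composite of relations is contained in the composite of their liftings.

\begin{lemma}\label{lem:ins}
Let $f,g:B\to C$ be a coreflexive pair in $\BA$ with inserter $m:I\subseteq B$. Then the image of $L'm:L'I\to LB$ is $\Ins(Lf,Lg)$.
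\end{lemma}
\begin{proof}
Since $fm\le gm$ and $L'$ is locally monotone, the image is contained in $\Ins(Lf,Lg)$. Conversely let $Lf(\phi)\le Lg(\phi)$, and let $r$ be the common retraction.

Given finite sets $M\subseteq B$ and $M'\subseteq C$, let $B_0$ be generated by $M\cup r[M']$, and $C_0$ by $M'\cup f[B_0]\cup g[B_0]$. These subalgebras are finite, and $f,g,r$ restrict to them. Thus the coreflexive pair is a directed union of finite ones. As $L$ is finitary, $\phi$ and its inequality come from one of these, so we may assume that $B$ and $C$ are finite.

Write $B=\Pow Y$, $C=\Pow E$, $f=\Pow d_0$ and $g=\Pow d_1$. Then $d_0,d_1:E\to Y$ is a directed graph with a loop at every vertex. Let $\sqsubseteq$ be its reachability preorder and $c:Y\to X$ the associated poset. Then $I\cong\Up X$ and $\G m=\Pow c$. We claim that for every finite set $Z$ and all maps $k,l:Z\to Y$,
\begin{equation}\label{eq:path}
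k\sqsubseteq l\text{ pointwise}\quad\Longrightarrow\quad L\Pow k(\phi)\le L\Pow l(\phi).
\end{equation}
Choose a path from $k(z)$ to $l(z)$ for each $z$, and pad these paths with loops to a common length $n\ge1$. This gives $w_1,\dots,w_n:Z\to E$ with $d_0w_1=k$, $d_1w_i=d_0w_{i+1}$ and $d_1w_n=l$. Applying each $L\Pow w_i$ to $Lf(\phi)\le Lg(\phi)$ and chaining the results proves the claim.

Choose a section $s:|X|\to Y$ of $c$, and put $\psi=L\Pow s(\phi)\in L\G I$. Applying (\ref{eq:path}) to $s\pi_0,s\pi_1:X^\two\to Y$ shows that $\psi\in L'I$. Applying it to $sc\sqsubseteq\id$ and $\id\sqsubseteq sc$ shows that $L'm(\psi)=L\Pow(sc)(\phi)=\phi$.
\end{proof}

\begin{lemma}\label{lem:sum}
If $f_i,g_i:B_i\to C_i$ are coreflexive pairs in $\BA$ for $i=1,2$, then $\Ins(f_1+f_2,g_1+g_2)$ is the sublattice of $B_1+B_2$ generated by the images of $\Ins(f_1,g_1)$ and $\Ins(f_2,g_2)$.
\end{lemma}
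\begin{proof}
Dually, each pair is a graph with loops on the Stone space $Y_i=\Uf B_i$, and its inserter consists of the clopen sets closed under edges. The generators clearly lie in the inserter of the sum. Let $U\subseteq Y_1\times Y_2$ be clopen and closed under the edges of the product graph. The section $U_y\subseteq Y_2$ is clopen and depends locally constantly on $y\in Y_1$, so there are only finitely many sections. Using loops in $Y_1$, each $U_y$ is closed under edges. Using loops in $Y_2$, so is each of the clopen sets $U^y=\{y'\mid U_y\subseteq U_{y'}\}$. Finally $U=\bigcup_y U^y\times U_y$, and this union is finite.
\end{proof}

\begin{theorem}\label{thm:lyndon}
For every finitary $L$ and every lattice $A$, the translation $\tau$ is an isomorphism of $\lang'(A)$ onto the lattice of monotone formulas of $\lang(A)$.
\end{theorem}
\begin{proof}
We know that $\tau$ is injective. If $v\le w$, then $\sem{-}_v\le\sem{-}_w$ on each stage $K'_n$ of $\lang'(A)$, by induction and the local monotonicity of $L'$. So translations are monotone.

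For the converse, define functors on $\BA$ by $K_0B=B$ and $K_{n+1}B=B+LK_nB$. The free $L$-algebra on $B$ is the colimit of the $K_nB$, naturally in $B$. Let $\kappa_n:K_n\G A\to\lang(A)$ be the colimit maps. Then $\kappa_{n+1}$ is the insertion of generators on the first summand and $\beta\circ L\kappa_n$ on the second. Put
\[
I_n=\Ins(K_n\G\,\inj_0,K_n\G\,\inj_1),
\]
which is the inserter of a coreflexive pair, and let $m_n:I_n\to K_n\G A$ be the inclusion.

Let $\phi$ be monotone. Evaluate it under $\inj_0\le\inj_1$ in the free $L$-algebra on $\G(\two\bullet A)$. The resulting inequality holds at a finite stage, so $\phi\in\kappa_n[I_n]$ for some $n$. It is therefore enough to show by induction that $\kappa_n[I_n]$ lies in the image of $\tau$.

This is clear for $I_0=A$. Assume it for $n$. As $\tau$ is injective, $\kappa_nm_n=\tau\lambda$ for a homomorphism $\lambda:I_n\to\lang'(A)$. By Lemmas~\ref{lem:ins} and~\ref{lem:sum}, $I_{n+1}$ is generated by the images of $A$ and of $L'm_n$. The former is sent into the image of $\tau$, and so is the latter, since
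\[
\beta\circ L\kappa_n\circ L'm_n=\beta\circ L'\tau\circ L'\lambda=\tau\circ\alpha\circ L'\lambda .\qedhere
\]
\end{proof}

Taking for $A$ the coproduct of a free lattice and a free boolean algebra gives the version of the theorem for monotonicity in only some of the variables.

\subsection{Total modalities are not enough}

Let $F_n$ be the free lattice on $n$ generators. An element $\lambda\in L'F_n$ defines a monotone operation on every $L'$-algebra $(C,\alpha)$, sending a tuple $c:F_n\to C$ to $\alpha(L'c(\lambda))$. We call these operations \emph{total modalities}. For $L=L_T$ they are the monotone predicate liftings. If $L'$ preserves surjections, as it does when it is presented by operations and inequations, then every element of $L'C$ has the form $L'c(\lambda)$. Induction on the stages $K'_n$ then gives the Lyndon theorem in its traditional form.

\begin{corollary}\label{cor:lyndon}
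If $L'$ preserves surjections, then every monotone formula is equivalent to one built from variables by lattice operations and total modalities.
\end{corollary}

In general $L'$ also contains modalities which apply only to arguments satisfying certain inequations; see \cite[Section 4.2]{DK}. These cannot be avoided in Theorem~\ref{thm:lyndon}, even for a logic generated by normal modalities.

\begin{proposition}\label{prop:partial}
Let $TX$ be the set of triples in $X^3$ with at least two equal entries, the functor of Aczel and Mendler \cite{AM}. The logic $L_T$ has a monotone formula of depth two which is not equivalent to any formula built from variables by lattice operations and monotone predicate liftings.
\end{proposition}
\begin{proof}
A generating step of $\preceq$ relates two triples which are ordered coordinatewise and are both constant on the same two positions. So $T'X$ has underlying set $T|X|$. Moreover, if $a\ne b$ and $c\ne d$, then a path from $(a,a,b)$ to $(c,d,d)$ must pass through a constant triple. Hence
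\begin{equation}\label{eq:mid}
(a,a,b)\preceq(c,d,d)\quad\text{iff}\quad a,b\le z\le c,d\ \text{ for some }z,
\end{equation}
and the implication from right to left holds for all $a,b,c,d$.

Let $Y$ be the poset of subsets of $\{1,2,3,4\}$, written as strings, so that $\Up Y=F_4$. In $T'Y$ consider
\[
a=(1,1,2),\quad b=(3,4,4),\quad c=(134,134,234),\quad d=(123,124,124).
\]
Then $a\le c$ and $b\le d$ in one step, $a\le d$ through $(12,12,12)$, and $b\le c$ through $(34,34,34)$. An element above $a,b$ and below $c,d$ would have to be $(13,14,24)$, which is not in $T'Y$. By (\ref{eq:mid}), the triples $s=(a,a,b)$ and $t=(c,d,d)$ satisfy $s\not\le t$ in $T'T'Y$. The upset $\up s\in\Up T'T'Y=L'L'F_4$ defines a positive, hence monotone, formula $\phi$ of depth two.

Form the $T$-coalgebra on $M=|Y|+T|Y|+TT|Y|$ which sends $y\in Y$ to $(y,y,y)$ and sends each triple to itself. Let the $i$-th variable be true exactly at those $y\in Y$ which contain $i$. Then $\phi$ holds at $s$ and fails at $t$.

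On the other hand, let $\psi$ be built from variables by lattice operations and total modalities. We show by induction that its extension meets $Y$ and $T'Y$ in upsets, and contains $t$ if it contains $s$. Only the case $\psi=\lambda(\psi_1,\dots,\psi_n)$ needs an argument. Here $\lambda$ is an upset of $T'(\two^n)$. Let $k:M\to\two^n$ record the truth values of the $\psi_i$. Then $\psi$ holds at a state iff $Tk$ sends its triple of successors into $\lambda$. Since $k$ is monotone on $Y$, the extension meets $Y$ and $T'Y$ in upsets. Since $k$ is monotone on $T'Y$, we can take $z=k(a)\vee k(b)$ in (\ref{eq:mid}) to get $Tk(s)\preceq Tk(t)$.
\end{proof}

\section{Positivication of graded modal logic}\label{sec:graded}

Let $\Ninf=\N\cup\{\infty\}$. Graded modal logic \cite{Fine} is given by the functor $L$ for which $LB$ has generators $\Diamond_ka$, with $k\in\N$ and $a\in B$, and relations
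\[
\Diamond_0a=\top,\quad \Diamond_{k+1}a\le\Diamond_ka,\quad\Diamond_1\bot=\bot,\quad
\Diamond_ka=\bigvee_{i+j=k}\Diamond_i(a\wedge b)\wedge\Diamond_j(a\wedge\neg b).
\]
The ultrafilters of $LB$ are thus the finitely additive measures $\mu:B\to\Ninf$, where $\Diamond_ka$ belongs to $\mu$ iff $\mu(a)\ge k$. The logic is interpreted in multigraphs: $TX=\Ninf^X$ acts on maps by summing over fibres, and $\delta(\Diamond_kU)=\{m\mid\sum_{x\in U}m(x)\ge k\}$.

Write $\Box_ka$ for $\neg\Diamond_k\neg a$, which says that fewer than $k$ successors fail $a$. For a lattice $A$, let $HA$ be the lattice generated by symbols $\Diamond_ka$ and $\Box_ka$, monotone in $a\in A$, subject to
\begin{gather}
\Diamond_0a=\top,\quad\Diamond_{k+1}a\le\Diamond_ka,\quad\Diamond_1\bot=\bot,\qquad
\Box_0a=\bot,\quad\Box_ka\le\Box_{k+1}a,\quad\Box_1\top=\top,\tag{G1}\\
\bigvee_{i+j=k}\Diamond_ia\wedge\Diamond_jb=\bigvee_{i+j=k}\Diamond_i(a\wedge b)\wedge\Diamond_j(a\vee b),\tag{G2}\\
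\bigwedge_{i+j=k}(\Box_ia\vee\Box_jb)=\bigwedge_{i+j=k}\big(\Box_i(a\wedge b)\vee\Box_j(a\vee b)\big),\tag{G3}
\end{gather}
and, whenever $i+j>k+l$,
\begin{gather}
\Diamond_ia\wedge\Box_{l+1}b\le\Diamond_{k+1}(a\wedge b)\vee\Box_j(a\vee b),\tag{G4}\\
\Diamond_i(a\wedge b)\wedge\Box_{l+1}(a\vee b)\le\Diamond_{k+1}a\vee\Box_jb.\tag{G5}
\end{gather}
Dunn's two interaction axioms are the instances of (G4) and (G5) with $k=l=0$ and $(i,j)=(1,0)$, respectively $(0,1)$.

\begin{theorem}\label{thm:graded}
The functor $H$ is the positivication of graded modal logic, and $L$ is tame.
\end{theorem}
\begin{proof}
By (G1), a prime filter $u$ of $HA$ is described by two functions $f,g:A\to\Ninf$, where $\Diamond_ka\in u$ iff $f(a)\ge k$, and $\Box_ka\in u$ iff $g(a)<k$. The remaining relations say exactly that $f$ is monotone, $g$ is antitone, $f(\bot)=g(\top)=0$, both functions satisfy the modular law $h(a)+h(b)=h(a\wedge b)+h(a\vee b)$, and
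\begin{equation}\label{eq:mixed}
f(a)+g(a\vee b)=f(a\wedge b)+g(b).
\end{equation}
Here (G4) and (G5) give the two inequalities in (\ref{eq:mixed}). For a measure $\mu$ on $\G A$, the functions $f(a)=\mu(a)$ and $g(a)=\mu(\neg a)$ satisfy these conditions, both sides of (\ref{eq:mixed}) being $\mu(a\vee\neg b)$. So the generators of $HA$ satisfy their relations in $L\G A$. Being monotone, they lie in $L'A$, and we obtain a natural homomorphism $\rho:HA\to L'A$. As both functors are finitary, it suffices to show that $\rho$ is bijective when $A=\Up X$ is finite. Measures on $\G A$ are then functions $X\to\Ninf$.

\emph{Injectivity.} We show that each pair $(f,g)$ comes from a measure. For a downset $D$ put $\bar g(D)=g(X\setminus D)$. Write $\Uparrow x=\up x\setminus\{x\}$ and $\Downarrow x=\down x\setminus\{x\}$. Taking $a=\up x$ and $b=X\setminus\down x$ in (\ref{eq:mixed}) gives
\begin{equation}\label{eq:point}
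f(\up x)+\bar g({\Downarrow}x)=f({\Uparrow}x)+\bar g(\down x).
\end{equation}
By modularity there are a largest upset $U_0$ with $f(U_0)$ finite and a largest downset $D_0$ with $\bar g(D_0)$ finite. Define
\[
\mu(x)=\begin{cases}f(\up x)-f({\Uparrow}x)&\text{if }x\in U_0,\\ \bar g(\down x)-\bar g({\Downarrow}x)&\text{if }x\in D_0,\\ \infty&\text{otherwise.}\end{cases}
\]
The first two cases agree on $U_0\cap D_0$ by (\ref{eq:point}). For an upset $U\subseteq U_0$ we get $\mu(U)=f(U)$ by induction on its size: if $x$ is minimal in $U$, apply modularity to $U\setminus\{x\}$ and $\up x$. If $U\not\subseteq U_0$, let $x$ be maximal in $U\setminus U_0$. Then $f(\up x)$ is infinite and $f({\Uparrow}x)$ is finite, so $\bar g(\down x)=\infty$ by (\ref{eq:point}). Hence $x\notin D_0$ and $\mu(U)=\infty=f(U)$. Dually, $\mu(D)=\bar g(D)$ for every downset $D$.

\emph{Surjectivity.} Suppose that every generator true at $\mu$ is true at $\nu$. This means that $\mu(U)\le\nu(U)$ for all upsets $U$, and $\nu(D)\le\mu(D)$ for all downsets $D$. We show that $\mu\,R_A\,\nu$.

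Form a bipartite graph with $\mu(x)$ left copies and $\nu(x)$ right copies of each $x\in X$, reading $\infty$ as $\aleph_0$. Join a left copy of $x$ to a right copy of $y$ when $x\le y$. Let $U_1$ be the upset $\{x\mid\nu(\up x)<\infty\}$. The left vertices over $U_1$ are finite in number, and they satisfy Hall's condition because $\mu(\up Z)\le\nu(\up Z)$ for $Z\subseteq U_1$. They can therefore be matched to right vertices over $U_1$. Every $x\notin U_1$ lies below some $y\notin U_1$ with $\nu(y)=\infty$, and the copies of such points $y$ accommodate all remaining left vertices. So some matching covers the left side. Dually, some matching covers the right side. The Cantor--Schr\"oder--Bernstein construction combines the two into a perfect matching. Counting its edges over each pair $x\le y$ gives a measure on $X^\two$ with marginals $\mu$ and $\nu$, which is the required witness.

It follows that $q_A\mu\le q_A\nu$. So $\Pf\rho$ reflects the order and $\rho$ is surjective. The same argument verifies the hypothesis of Proposition~\ref{prop:tame} with $n=1$.
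\end{proof}

\begin{corollary}
The axioms {\rm(G1)--(G5)} for monotone $\Diamond_k,\Box_k$ are globally strongly complete for $T'$-coalgebras, and the logic has functorial canonical models.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:rep}, \ref{thm:canonical} and~\ref{thm:graded} it suffices to find a natural section of $\hat\delta$. We recall the standard one, compare \cite{SP}. Identify $B$ with the clopen subsets of $\Uf B$, and send a measure $\mu$ to $m(x)=\min\{\mu(b)\mid x\in b\}$. For every closed set $C$,
\[
\sum_{x\in C}m(x)=\min\{\mu(b)\mid C\subseteq b\}.
\]
For $\le$, separate finitely many points of $C$ by disjoint clopen subsets of $b$. For $\ge$, cover $C$ by finitely many clopen sets $b_x\ni x$ with $\mu(b_x)=m(x)$. The case of clopen $C$ shows that $\mu\mapsto m$ is a section. The case of a fibre $C=p^{-1}(y)$ of a continuous map $p$ shows that it is natural, since by compactness every clopen set containing $C$ contains the preimage of a clopen neighbourhood of $y$.
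\end{proof}

\section{Expressivity}\label{sec:express}

A logic is \emph{expressive} if, in every coalgebra with a valuation, any two states satisfying the same formulas are identified by some coalgebra morphism which preserves and reflects the truth of variables. Unlike completeness, this property can be lost, even when $T$ is finitary and preserves weak pullbacks.

Let $TX$ be the set of finitely supported probability distributions on $X$. Let $L$ be presented by unary operations $E_r$, for $r\in[0,1]$, and all rank-one axioms valid under $\delta(E_rU)=\{\mu\mid\mu(U)=r\}$.

\begin{theorem}
The logic $(L,\delta)$ is expressive. Over any non-empty set of variables, $(L',\delta')$ is not.
\end{theorem}
\begin{proof}
The first claim is the usual argument for separating modalities. Given two logically equivalent states, only finitely many equivalence classes meet the supports of their distributions. Each of these classes is separated from the others by a formula, so the operations $E_r$ force both states to give it the same probability. The quotient by logical equivalence is therefore a coalgebra morphism.

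For the second claim let $X=\{0,1,x,y\}$, with $0<1$ as the only strict inequality. Let $\mu_r$ give probability $r$ to $1$ and $1-r$ to $0$. Then $\mu_r\preceq\mu_s$ for $r\le s$. Define a $T'$-coalgebra by sending $0,1,x,y$ to the classes of $\mu_0,\mu_1,\mu_{1/3},\mu_{2/3}$, and let every variable denote $\{1\}$.

For $\phi\in L'\Up X$, the set $J=\{r\mid e_X(\mu_r)\in\delta'_X(\phi)\}$ is an upset of $[0,1]$. By (\ref{eq:delta}) it is also a boolean combination of sets $\{r\mid\mu_r(U)=s\}$. Since $\mu_r(U)$ is one of the functions $0$, $1$, $r$ and $1-r$, the set $J$ is finite or cofinite. So $J$ contains all of $(0,1)$ or none of it. The lattice of positive formulas is generated by the variables and the image of $\alpha$, and hence $x$ and $y$ satisfy the same positive formulas.

Now let $f:X\to Y$ be a coalgebra morphism, and let $U$ be an upset of $Y$ with $f^{-1}(U)=\{1\}$. The map $\mu\mapsto\mu(U)$ is monotone for $\preceq$, so it is well defined on $T'Y$. It takes the values $1/3$ and $2/3$ on the transitions of $f(x)$ and $f(y)$. Thus $f(x)\ne f(y)$.
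\end{proof}

\section{Conclusion and future work}

For a finitary logic, positivication yields exactly the monotone formulas, with the consequence relation and the satisfiable theories that they have in the boolean logic. Strong completeness therefore always transfers. Canonical models and expressivity depend on the order of the models and can both be lost.

Two problems remain open here. First, we have no intrinsic criterion for $L'$ to have a presentation by total operations and inequations. Such a presentation turns Theorem~\ref{thm:transfer} into a completeness theorem for an ordinary axiom system, as in Section~\ref{sec:graded}, while Corollary~\ref{cor:lyndon} and Proposition~\ref{prop:partial} show that it need not exist. Secondly, Theorem~\ref{thm:canonical} characterises functorial canonical models. We do not have a comparable condition on the boolean logic for the existence of canonical models chosen separately for each algebra.

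\begin{thebibliography}{99}
\bibitem{AM} P.~Aczel and N.~Mendler. A final coalgebra theorem. In \emph{Category Theory and Computer Science}, LNCS 389, 1989.
\bibitem{Adamek} J.~Ad\'amek. Free algebras and automata realizations in the language of categories. \emph{Commentationes Mathematicae Universitatis Carolinae} 15, 1974.
\bibitem{BKV} A.~Balan, A.~Kurz and J.~Velebil. Positive fragments of coalgebraic logics. \emph{Logical Methods in Computer Science} 11(3:18), 2015.
\bibitem{DK} F.~Dahlqvist and A.~Kurz. The positivication of coalgebraic logics. In \emph{CALCO 2017}, LIPIcs 72, 9:1--9:15. arXiv:1812.07288.
\bibitem{DP} F.~Dahlqvist and D.~Pym. Coalgebraic completeness-via-canonicity for distributive substructural logics. arXiv:1508.04940, 2015.
\bibitem{Dunn} J.~M.~Dunn. Positive modal logic. \emph{Studia Logica} 55(2):301--317, 1995.
\bibitem{Dvorkin} L.~Dvorkin. Monotonicity versus positivity in modal logics. arXiv:2602.02837, 2026.
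\bibitem{EV} S.~Enqvist and Y.~Venema. Disjunctive bases: normal forms and model theory for modal logics. \emph{Logical Methods in Computer Science} 15(1:30), 2019. Corrected version: arXiv:1710.10706.
\bibitem{Fine} K.~Fine. In so many possible worlds. \emph{Notre Dame Journal of Formal Logic} 13(4), 1972.
\bibitem{deGroot} J.~de Groot. Positive monotone modal logic. \emph{Studia Logica} 109(4):829--857, 2021.
\bibitem{KKV} K.~Kapulkin, A.~Kurz and J.~Velebil. Expressiveness of positive coalgebraic logic. In \emph{Advances in Modal Logic} 9, 2012.
\bibitem{KKP} C.~Kupke, A.~Kurz and D.~Pattinson. Ultrafilter extensions for coalgebras. In \emph{CALCO 2005}, LNCS 3629.
\bibitem{KR} A.~Kurz and J.~Rosick\'y. Strongly complete logics for coalgebras. \emph{Logical Methods in Computer Science} 8(3:14), 2012.
\bibitem{Prenosil} A.~P\v{r}enosil. Compatibility between modal operators in distributive modal logic. arXiv:2311.10017, 2023.
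\bibitem{SP} L.~Schr\"oder and D.~Pattinson. Strong completeness of coalgebraic modal logics. In \emph{STACS 2009}, LIPIcs 3.
\end{thebibliography}

\end{document}
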